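# Measure-Theoretic and Game-Theoretic Upper Expectations: A Short Proof That They Agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** T'Joens and De Bock proved that, for a discrete-time process with finitely many states, measure-theoretic and game-theoretic upper expectations agree on monotone limits of finitary gambles and on measurable variables that are bounded below. We derive both equalities at full strength, straight from the definitions. The proof constructs a compatible probability tree one situation at a time. It invokes no capacitability, minimax or martingale convergence theorem. From integration theory it needs only Fatou's lemma and monotone convergence.

**Keywords:** upper expectation, imprecise probability tree, supermartingale, hedging, game-theoretic probability

## 1. Introduction

Suppose that the transition probabilities of a stochastic process are only known to lie in given sets. There are two natural ways to bound the expectation of a variable that depends on the whole path. One is to take the supremum over all probability measures that respect these sets. The other is to find the least capital from which a gambler can cover the variable on every path.

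T'Joens and De Bock [8, Theorems 7 and 13] showed that the two bounds are equal, conditionally on any finite history, for monotone limits of finitary gambles and for measurable variables that are bounded below. Their proof follows the plan of Vovk [12] and of Shafer and Vovk [6, Chapter 9]. It shows that both functionals are capacities, checks that they agree on semicontinuous variables, and applies Choquet's capacitability theorem. It also relies on earlier results for precise models, for finitary gambles and for the continuity of the game-theoretic functional.

We give a proof that assumes none of these results. One inequality is immediate from Fatou's lemma. For the other, we need a compatible probability tree whose expectation nearly reaches the hedging price. Section 4 constructs such a tree for any non-increasing sequence of gambles, which already settles non-increasing limits of finitary gambles. Section 5 uses two short lemmas to reduce the measurable case to the same construction. Section 6 compares this with the earlier proofs and identifies the ideas that we borrow. The routine proof of Lemma 1 is in the appendix.

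## 2. Local Models

We use the setting of [8]. The *state space* $\mathscr X$ is finite and non-empty. A *situation* is a finite string of states, and $\square$ is the empty one. We write $|t|$ for the length of $t$, and $t\sqsupseteq s$ if $t$ begins with $s$.

An *imprecise probability tree* $\mathscr P$ assigns to every situation $t$ a non-empty, closed and convex set $\mathscr P_t$ of mass functions on $\mathscr X$. The local upper expectations that *agree* with $\mathscr P$ are
$$
\overline{\mathrm Q}_t(h):=\max_{q\in\mathscr P_t}\sum_{x\in\mathscr X}q(x)h(x),\qquad h\colon\mathscr X\to\mathbb R .
$$
A *compatible tree* $p\sim\mathscr P$ is a choice of one mass function $p(\cdot|t)\in\mathscr P_t$ for every $t$. We fix $\mathscr P$ throughout.

## 3. Global Models

### 3.1. Preliminaries

The elements of $\Omega:=\mathscr X^{\mathbb N}$ are called *paths*, and convergence of paths is coordinatewise. The first $n$ states of a path $\omega$ form the situation $\omega^n=X_{1:n}(\omega)$. The *cylinder* $\Gamma(s)$ consists of the paths that begin with $s$. Measurability refers to the $\sigma$-algebra $\mathscr F$ generated by the cylinders.

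A *variable* is any map $\Omega\to[-\infty,+\infty]$. A *gamble* is a bounded variable, not necessarily measurable. It is *finitary* if it is a function of $X_{1:n}$ for some $n$. We write $\mathbb I_A$ for the indicator of $A$, and we let $0\cdot(-\infty):=0$.

### 3.2. The Measure-Theoretic Model

For $p\sim\mathscr P$, let $\mathrm P_p(\cdot|s)$ be the probability measure on $\mathscr F$ that is concentrated on $\Gamma(s)$ and satisfies $\mathrm P_p(\Gamma(tx)|s)=p(x|t)\,\mathrm P_p(\Gamma(t)|s)$ for all $t\sqsupseteq s$. Let $\mathrm E_p(\cdot|s)$ be its integral. For measurable $f$ that is bounded below or above, put
$$
\overline{\mathrm E}_{\mathscr P}(f|s):=\sup_{p\sim\mathscr P}\mathrm E_p(f|s).
$$
To cover all variables, [8] replaces $\mathrm E_p(f|s)$ by the *upper integral*, the infimum of $\mathrm E_p(h|s)$ over measurable $h\ge f$ that are bounded below. For the variables above this changes nothing, as one sees by taking $h=f\vee c$ with $c\to-\infty$.

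### 3.3. The Game-Theoretic Model

A *supermartingale* is a real function $M$ on situations such that $\overline{\mathrm Q}_t(M(t\,\cdot))\le M(t)$ for all $t$. We write $\liminf M(\omega):=\liminf_nM(\omega^n)$. A *hedge for a gamble $g$ in $s$* is a supermartingale that is bounded below and satisfies $\liminf M\ge g$ on $\Gamma(s)$. It suffices to construct a hedge on the situations $t\sqsupseteq s$, because it can be given the value $M(s)$ everywhere else. For gambles, put
$$
\overline{\mathrm E}_{\mathrm G}(g|s):=\inf\{M(s)\colon M\text{ is a hedge for }g\text{ in }s\}.
$$
As in [8], this is extended in two steps:

- **G1.** $\overline{\mathrm E}_{\mathrm G}(f|s):=\lim_{c\to+\infty}\overline{\mathrm E}_{\mathrm G}(f\wedge c|s)$ if $f$ is bounded below;
- **G2.** $\overline{\mathrm E}_{\mathrm G}(f|s):=\lim_{c\to-\infty}\overline{\mathrm E}_{\mathrm G}(f\vee c|s)$ for general $f$.

By its definition, $\overline{\mathrm E}_{\mathrm G}(\cdot|s)$ is monotone and commutes with adding real constants. We need three more standard facts, proved in Appendix A.1.

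**Lemma 1.** *For every situation $s$, every gamble $g$ and every measurable $f$ that is bounded below or above:*

*(i)* $\inf g\le\overline{\mathrm E}_{\mathrm G}(g|s)\le\sup_{\Gamma(s)}g$;

*(ii)* $\overline{\mathrm E}_{\mathrm G}(g|s)=\overline{\mathrm Q}_s\big(\overline{\mathrm E}_{\mathrm G}(g|s\,\cdot)\big)$;

*(iii)* $\overline{\mathrm E}_{\mathscr P}(f|s)\le\overline{\mathrm E}_{\mathrm G}(f|s)$.

In view of (iii), only the inequality $\overline{\mathrm E}_{\mathrm G}\le\overline{\mathrm E}_{\mathscr P}$ remains to be proved in the theorems below.

### 3.4. The Axiomatic Model

The third model in [8], $\overline{\mathrm E}_{\mathrm A}$, is the largest extended real functional $\overline{\mathrm E}(f|s)$ that is monotone in $f$ and has the following properties, for all $h\colon\mathscr X\to\mathbb R$ and all finitary gambles $g,g_1,g_2,\dots$:

- $\overline{\mathrm E}(h(X_{|s|+1})|s)=\overline{\mathrm Q}_s(h)$ and $\overline{\mathrm E}(g|s)=\overline{\mathrm E}(g\,\mathbb I_{\Gamma(s)}|s)$;
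- $\overline{\mathrm E}(g|X_{1:n})\le\overline{\mathrm E}(\overline{\mathrm E}(g|X_{1:n+1})|X_{1:n})$;
- $\overline{\mathrm E}(\lim_ng_n|s)\le\limsup_n\overline{\mathrm E}(g_n|s)$ if the $g_n$ converge pointwise and are uniformly bounded below.

It was known before [8] that $\overline{\mathrm E}_{\mathrm A}$ exists and equals $\overline{\mathrm E}_{\mathrm G}$ everywhere [9, Theorem 6], and [8] uses one symbol for both. We use this identity only to include $\overline{\mathrm E}_{\mathrm A}$ in the statement of Corollary 7.

## 4. The Equality for Non-Increasing Limits of Finitary Gambles

Both theorems rest on the following construction. It applies to arbitrary gambles, which will matter in Section 5.

**Proposition 2.** *Let $g_1\ge g_2\ge\cdots$ be gambles, and put*
$$
u_n(\omega):=\sup_{\Gamma(\omega^n)}g_n,\qquad u:=\inf_nu_n .
$$
*There is a $p\sim\mathscr P$ such that $\inf_n\overline{\mathrm E}_{\mathrm G}(g_n|s)\le\mathrm E_p(u|s)$ for all situations $s$.*

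**Proof.** Let $V_n(t):=\overline{\mathrm E}_{\mathrm G}(g_n|t)$. These values decrease to a limit $V(t)\in[-\infty,+\infty)$. For fixed $t$, the sets
$$
\Big\{q\in\mathscr P_t\colon \sum_xq(x)V_n(tx)\ge V(t)\Big\},\qquad n\in\mathbb N,
$$
are compact and nested, and they are non-empty by Lemma 1(ii). Choose $p(\cdot|t)$ in their intersection. Letting $n\to\infty$ gives $V(t)\le\sum_xp(x|t)V(tx)$.

Iterate this inequality from $s$, and note that $V(\omega^n)\le V_n(\omega^n)\le u_n(\omega)$ by Lemma 1(i). For all $n>|s|$, we obtain
$$
V(s)\le\mathrm E_p(V(X_{1:n})|s)\le\mathrm E_p(u_n|s).
$$
The $u_n$ are finitary gambles that decrease to $u$. By monotone convergence, the right-hand side therefore tends to $\mathrm E_p(u|s)$. ∎

**Theorem 3.** *If $f$ is the pointwise limit of a non-increasing sequence $(g_n)$ of finitary gambles, then $\overline{\mathrm E}_{\mathscr P}(f|s)=\overline{\mathrm E}_{\mathrm G}(f|s)$ for every situation $s$.*

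**Proof.** Apply Proposition 2. If $n\ge m$ is so large that $g_m$ is a function of $X_{1:n}$, then $u_n\le g_m$. Hence $u\le f$, and
$$
\overline{\mathrm E}_{\mathrm G}(f|s)\le\inf_n\overline{\mathrm E}_{\mathrm G}(g_n|s)\le\mathrm E_p(u|s)\le\overline{\mathrm E}_{\mathscr P}(f|s).\qquad∎
$$

## 5. The Equality for Measurable Variables

Given a measurable gamble $f\ge0$, we will restrict it to smaller and smaller events. This produces gambles $f\ge g_1\ge g_2\ge\cdots$ to which Proposition 2 applies. The first lemma keeps their hedging prices close to that of $f$. The second lets us arrange that $u\le f$.

**Lemma 4.** *If non-negative gambles $g_m$ increase pointwise to a gamble $g$, then $\overline{\mathrm E}_{\mathrm G}(g|s)=\sup_m\overline{\mathrm E}_{\mathrm G}(g_m|s)$ for every situation $s$.*

The idea is to follow a hedge, and to exchange it for a cheaper one whenever this saves $\epsilon$. Either the savings become infinite, or the last hedge stays cheap forever.

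**Proof.** Let $V(t):=\sup_m\overline{\mathrm E}_{\mathrm G}(g_m|t)\in[0,\sup g]$. Letting $m\to\infty$ in Lemma 1(ii) shows that $V$ is a supermartingale. By monotonicity, it suffices to prove that $\overline{\mathrm E}_{\mathrm G}(g|s)\le V(s)$.

Fix $\epsilon>0$ and, for now, $m$. For each $t$, choose a hedge $H_t$ for $g_m$ in $t$ with $H_t(t)\le V(t)+\epsilon$. It is also a hedge in every later situation, so it is non-negative there by Lemma 1(i). For $t\sqsupseteq s$, define the situation $\sigma(t)$ of the latest exchange and the number $k(t)$ of exchanges by $(\sigma(s),k(s)):=(s,0)$ and
$$
(\sigma(tx),k(tx)):=\begin{cases}(tx,\;k(t)+1)&\text{if }H_{\sigma(t)}(tx)\ge V(tx)+2\epsilon,\\ (\sigma(t),\;k(t))&\text{otherwise.}\end{cases}
$$
Put $N_m(t):=\epsilon k(t)+H_{\sigma(t)}(t)$. In both cases $N_m(tx)\le\epsilon k(t)+H_{\sigma(t)}(tx)$, so $N_m$ is a supermartingale. By construction,
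$$
0\le H_{\sigma(t)}(t)\le V(t)+2\epsilon\qquad\text{for all }t\sqsupseteq s.\tag{1}
$$
Along a path $\omega\in\Gamma(s)$, either $k$ tends to infinity or $\sigma$ is eventually constant. By (1), it follows that
$$
\liminf N_m(\omega)=+\infty\qquad\text{or}\qquad g_m(\omega)\le\liminf V(\omega)+2\epsilon.\tag{2}
$$

Now let
$$
M:=V+2\epsilon+\epsilon\sum_{m\ge1}2^{-m}N_m .
$$
The series converges because $0\le N_m(t)\le\epsilon|t|+V(t)+2\epsilon$. Thus $M$ is a real, non-negative supermartingale.

Let $\omega\in\Gamma(s)$. If the first alternative in (2) holds for some $m$, then $\liminf M(\omega)=+\infty$. Otherwise the second holds for every $m$, and $g(\omega)\le\liminf V(\omega)+2\epsilon\le\liminf M(\omega)$. So $M$ is a hedge for $g$ in $s$, and
$$
\overline{\mathrm E}_{\mathrm G}(g|s)\le M(s)\le V(s)+2\epsilon+\epsilon(V(s)+\epsilon).
$$
Let $\epsilon\to0$. ∎

Call any map $\kappa\colon\Omega\to\mathbb N$ a *labelling*. A set $K$ of labellings *controls* an event $B$ if $B$ contains the limit of every convergent sequence in $B$ along which each $\kappa\in K$ is bounded. Any larger set of labellings then controls $B$ as well.

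**Lemma 5.** *Every $B\in\mathscr F$ is controlled by a countable set of labellings.*

**Proof.** Cylinders and their complements are closed, so the empty set controls them. Suppose that $K_j$ controls $B_j$ for each $j\in\mathbb N$. Then $K:=\bigcup_jK_j$ controls $\bigcap_jB_j$.

To control $\bigcup_jB_j$, add to $K$ the labelling $\kappa(\omega):=\min\{j\colon\omega\in B_j\}$, with value $1$ outside the union. If $\kappa$ is bounded along a sequence in the union, then a subsequence lies in a single $B_j$, and $K_j$ applies to that subsequence.

The events $B$ such that both $B$ and its complement are countably controlled therefore form a $\sigma$-algebra that contains the cylinders. ∎

**Theorem 6.** *If $f$ is measurable and bounded below, then $\overline{\mathrm E}_{\mathscr P}(f|s)=\overline{\mathrm E}_{\mathrm G}(f|s)$ for every situation $s$.*

**Proof.** By G1 and the monotonicity of $\overline{\mathrm E}_{\mathscr P}$, it suffices to prove $\overline{\mathrm E}_{\mathrm G}\le\overline{\mathrm E}_{\mathscr P}$ for each $f\wedge c$. After adding a constant, we may thus assume that $f$ is a non-negative gamble. Fix a real $a<\overline{\mathrm E}_{\mathrm G}(f|s)$.

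By Lemma 5, there are labellings $\kappa_1,\kappa_2,\dots$ that together control all the events $\{f>r\}$ with $r$ rational. Put $g_0:=f$. Since $g_{n-1}\mathbb I_{\{\kappa_n\le m\}}$ increases to $g_{n-1}$ as $m\to\infty$, Lemma 4 lets us choose $m_1,m_2,\dots$ in turn so that
$$
g_n:=g_{n-1}\mathbb I_{\{\kappa_n\le m_n\}}\qquad\text{satisfies}\qquad\overline{\mathrm E}_{\mathrm G}(g_n|s)>a .
$$
Proposition 2 gives a $p\sim\mathscr P$ with $\mathrm E_p(u|s)\ge a$.

We claim that $u\le f$. Otherwise $f(\omega)<r<u(\omega)$ for some path $\omega$ and some rational $r>0$. For each $n$, choose a path $\eta_n\in\Gamma(\omega^n)$ with $g_n(\eta_n)>r$. Then $f(\eta_n)>r$, and $\kappa_i(\eta_n)\le m_i$ whenever $n\ge i$. So $(\eta_n)$ is a sequence in $\{f>r\}$ that converges to $\omega$ and along which every $\kappa_i$ is bounded. Hence $f(\omega)>r$, a contradiction.

It follows that $\overline{\mathrm E}_{\mathscr P}(f|s)\ge\mathrm E_p(u|s)\ge a$. Since $a<\overline{\mathrm E}_{\mathrm G}(f|s)$ was arbitrary, we are done. ∎

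A non-decreasing limit of finitary gambles is measurable and bounded below. Theorems 3 and 6 therefore give both main results of [8].

**Corollary 7** ([8, Theorems 7 and 13]). *Let $f$ be the pointwise limit of a monotone sequence of finitary gambles, or let $f$ be measurable and bounded below. Then, for every situation $s$,*
$$
\overline{\mathrm E}_{\mathscr P}(f|s)=\overline{\mathrm E}_{\mathrm G}(f|s)=\overline{\mathrm E}_{\mathrm A}(f|s).
$$

Monotone limits of finitary gambles are closed under negation, and so are measurable gambles. On these two classes the lower expectations $-\overline{\mathrm E}(-f|s)$ therefore agree too, which is [8, Corollary 14]. A footnote in [8] mentions an extension to analytic variables, which we recover in Appendix A.2.

## 6. Relation with Earlier Work

The closest earlier proof is that of [8]. It builds on [6, Chapter 9], whose approach appears for events in [12]. The latter two treat a prequential protocol, which we do not consider. Maitra, Purves and Sudderth [5] proved a related capacitability theorem for gambling houses. More recently, Frongillo [4] obtained a duality theorem that allows infinite outcome spaces, but only for a finite horizon.

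The table shows what becomes of the ingredients of the proof in [8].

| Ingredient of [8] | In the present proof |
|---|---|
| Equality for precise trees [9, Theorem 14] | Not needed |
| Equality for finitary gambles [9, Proposition 21] | Not needed |
| Upward continuity of $\overline{\mathrm E}_{\mathscr P}$, also for non-measurable variables | Not needed |
| Compactness of the set of compatible trees, downward continuity of both functionals, and its extension to semicontinuous variables | Replaced by Proposition 2 |
| Upward continuity of $\overline{\mathrm E}_{\mathrm G}$, cited from [9, Theorem 9(i)] | Proved directly, for gambles only, in Lemma 4 |
| Analyticity of measurable variables and Choquet's theorem, both cited | Replaced by Lemma 5 and the proof of Theorem 6 |

The main saving is that we never study $\overline{\mathrm E}_{\mathscr P}$ as a functional. We only exhibit one compatible tree. Because Proposition 2 accepts arbitrary gambles, no theory of semicontinuous or analytic variables is needed to reach it.

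Several ideas come from elsewhere.

- Lemma 1 is standard [6, 10], and the argument for part (iii) goes back to Ville [11].
- Choosing mass functions that preserve a value function is the idea behind the thrifty strategies of Dubins and Savage [2]. Vovk [12] makes such a choice for each finite horizon and then takes a limit of the resulting forecasting systems. In Proposition 2 we take the limit of the values first.
- The statement of Lemma 4 is known [9, 10]. Vovk [12] derives its version for events from the game-theoretic Lévy zero-one law of Shafer, Vovk and Takemura [7], and (2) is an approximate form of that law. Setting savings aside and adding a small mixture of diverging supermartingales are familiar devices [6, 7]. The exchange rule, which we have not seen elsewhere, takes the place of an upcrossing argument.
- Lemma 5 is a sequential variant of Frolík's complete sequences of countable coverings [3].
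- Choosing the bounds $m_1,m_2,\dots$ one after another is the device that Choquet uses to prove his theorem [1]. We keep this step and carry it out directly on the hedging price.

## 7. Conclusion

The equalities of [8] follow from one construction of a compatible tree, together with an exchange rule for hedges and an elementary property of measurable events.

T'Joens and De Bock also asked whether the equality holds for all variables. It does not, even for measurable ones. Let $\mathscr X=\{0,1\}$. In each situation $0^n1$ with $n\ge0$, let the next state be $1$ with probability exactly $2^{-n}$. In all other situations, allow every mass function. Let $f$ equal $-1$ on the path $000\cdots$, equal $-2^n$ on $\Gamma(0^n11)$, and vanish elsewhere.

The path $000\cdots$ and the cylinders $\Gamma(0^n1)$ partition $\Omega$, and $f$ has conditional mean $-1$ on each part. Hence $\overline{\mathrm E}_{\mathscr P}(f|\square)=-1$. For $c<0$, however, a compatible tree that surely reaches $0^n1$ gives $f\vee c$ an expectation of at least $c2^{-n}$. Lemma 1 then yields $\overline{\mathrm E}_{\mathrm G}(f\vee c|\square)=0$, so $\overline{\mathrm E}_{\mathrm G}(f|\square)=0$ by G2. The lower bound in Theorem 6 therefore cannot simply be dropped.

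## Appendix A. Remaining Proofs

### A.1. Proof of Lemma 1

Let $M$ be a hedge for $g$ in $s$, and let $p\sim\mathscr P$. By induction, $\mathrm E_p(M(X_{1:n})|s)\le M(s)$ for all $n\ge|s|$. Fatou's lemma gives
$$
\mathrm E_p(\liminf M|s)\le M(s).\tag{3}
$$
This proves the lower bound in (i). The upper bound comes from a constant hedge.

Inequality (3) also proves (iii) for measurable gambles. For $f$ bounded below, (iii) then follows from G1 and monotone convergence. For $f$ bounded above, it follows from G2 and $f\le f\vee c$.

For (ii), write $V:=\overline{\mathrm E}_{\mathrm G}(g|\cdot)$. A hedge $M$ in $s$ is also a hedge in every $sx$, so $M(s)\ge\overline{\mathrm Q}_s(M(s\,\cdot))\ge\overline{\mathrm Q}_s(V(s\,\cdot))$. Conversely, fix $\epsilon>0$ and choose for each $x$ a hedge $M_x$ in $sx$ with $M_x(sx)\le V(sx)+\epsilon$. Put $M(t):=M_x(t)$ for $t\sqsupseteq sx$, and $M(s):=\overline{\mathrm Q}_s(V(s\,\cdot))+\epsilon$. This is a hedge in $s$, so $V(s)\le\overline{\mathrm Q}_s(V(s\,\cdot))+\epsilon$. ∎

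### A.2. The Extension to Analytic Variables

This part is not needed for Corollary 7. Let $f$ be bounded below, and suppose that each event $B=\{f>r\}$ is empty or is the image of a continuous map $\pi\colon\mathbb N^{\mathbb N}\to\Omega$. We show that Theorem 6 still holds, with $\overline{\mathrm E}_{\mathscr P}$ defined by upper integrals.

Choose a preimage under $\pi$ of each $\omega\in B$, and let $\kappa_i(\omega)$ be its $i$-th coordinate, with $\kappa_i:=1$ outside $B$. If every $\kappa_i$ is bounded along a convergent sequence in $B$, then the preimages have a convergent subsequence. By the continuity of $\pi$, the limit of the original sequence lies in $B$. So these labellings control $B$, and the proof of Theorem 6 gives $\overline{\mathrm E}_{\mathrm G}(f|s)\le\overline{\mathrm E}_{\mathscr P}(f|s)$.

For the converse, choose hedges $M_n$ for $f\wedge n$ in $s$ with $M_n(s)\le\overline{\mathrm E}_{\mathrm G}(f\wedge n|s)+1/n$. Let $h:=\liminf_n(\liminf M_n)$ on $\Gamma(s)$, and $h:=+\infty$ elsewhere. Then $h$ is measurable and $h\ge f$. By (3), Fatou's lemma and G1, we have $\mathrm E_p(h|s)\le\overline{\mathrm E}_{\mathrm G}(f|s)$ for every $p\sim\mathscr P$. ∎
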